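\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{example}{\bf Example}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{\boldsymbol{N}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

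\begin{document}

\title[Fluctuations on dynamic random graphs]{Gaussian fluctuations of interacting diffusions on dynamic random graphs of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60K35, 05C80, 60H30}
\keywords{dynamic random graphs, sparse random graphs, interacting diffusions, central limit theorems, multi-type populations}

\begin{abstract}
We study the empirical measure on path space of multi-type diffusions with additive noise that interact through a time varying inhomogeneous random graph. Bhamidi, Budhiraja and Wu proved a central limit theorem for this model when there is one type and the edge probability $p_N(t)$ stays away from zero. We prove asymptotic normality with no condition on the edge probabilities or on the dynamics of the individual edges, uniformly over both, for every test function with more than two moments. For one type we determine exactly when the covariance is of mean field form. This includes rapidly switching graphs of bounded mean degree. We also show that the earlier theorem, with its McKean--Vlasov centering, holds for all coefficients if and only if $\sqrt N/(1+Np_N(\cdot))\to0$ weakly in $L^2[0,T]$. For test functions that are only square integrable there is a second sharp threshold, at mean degree $\log N$.
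\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the fluctuations of $N$ diffusions placed at the vertices of a random graph whose edges appear and disappear over time. Each particle is driven by its own Brownian motion and by the average of a pair interaction over its current neighbors. On the complete graph the limit is a McKean--Vlasov diffusion \cite{Sz91}, and the central limit theorem (CLT) on path space is classical \cite{Sz84,ST}. On a static graph of bounded mean degree the limit is a system indexed by a Galton--Watson tree \cite{ORS,LRW}. On a sparse graph that is rewired quickly, a particle has few neighbors at each instant but may meet every other particle. A general edge process can mix these behaviors.

The model was introduced by Bhamidi, Budhiraja and Wu \cite{BBW}. Their CLT \cite[Theorem 4.2]{BBW} covers all square integrable functionals of the path, for a single type of particle and edge probabilities $p_N(t)$ bounded away from zero. They left the case $p_N\to0$ as an open problem. For static Erd\H{o}s--R\'enyi graphs and smooth coefficients, the mean field CLT for the flow of time marginals was later proved by Coppini, Lu\c{c}on and Poquet \cite{CLP} when $Np_N^4\to\infty$, and by Shkolnikov and Yeung \cite{SY}, building on \cite{LYZ}, when $Np_N^2\to\infty$. These are the closest results to ours. They concern slightly different weights, are quenched, and hold in negative Sobolev spaces, whereas our statements are annealed and concern finitely many functionals of the whole path. For dynamic graphs, a CLT in a dense model is proved in \cite{BW}, and averaging for fast sparse networks is studied in \cite{BDOZ}. In static sparse settings there are CLTs for diffusions on spatial random graphs \cite{BYY,CXY} and for locally approximable functionals of inhomogeneous random graphs \cite{SW}.

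\subsection{Overview of the results and of the proofs}

We remove the assumption on the graph altogether, and then find the range of validity of each feature of the mean field CLT.
\begin{enumerate}
\item[(i)] \emph{Normality.} Centered at its mean, the fluctuation field has variance of order one and is asymptotically Gaussian, uniformly over all edge probabilities and edge dynamics, for any number of types (Theorem \ref{thm:clt}). The mean degree may diverge, stay bounded or vanish, and may do different things at different times.
\item[(ii)] \emph{The covariance.} For one type it is of mean field form, for all coefficients, exactly when the \emph{time integrated} interaction weights spread out (Theorem \ref{thm:cov}). Large degrees achieve this, and so does fast switching at bounded degree.
\item[(iii)] \emph{The test functions.} In (i) and (ii) they have $2+\eps$ moments. Two moments are enough when the mean degree is at least of order $\log N$, and for static graphs this is sharp (Theorem \ref{thm:L2}).
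\item[(iv)] \emph{The centering.} The conclusion of \cite[Theorem 4.2]{BBW} holds for all coefficients if and only if $\sqrt N/(1+Np_N(\cdot))\to0$ weakly in $L^2[0,T]$ (Theorem \ref{thm:center}).
\end{enumerate}
As in \cite[Theorem 4.2]{BBW}, the drift is only bounded and Lipschitz, and the noise is additive. We do not treat interaction in the diffusion coefficient. Outside the regime in (ii) the variance need not converge, and we give no formula for it.

The proof in \cite{BBW} follows \cite{Sz84,ST} and analyzes the density of the whole system with respect to independent particles. We only change the measure to decouple one or two particles at a time. Local approximation by trees is not available either, since the union of the graphs over $[0,T]$ may be complete. Two estimates replace these tools. The first (Lemma \ref{lem:infl}) says that the total influence of one vertex on all the others has bounded moments, whatever the dependence of each edge across time. It lets us apply a martingale form of Chatterjee's method of normal approximation \cite{Ch} when the data are smooth. The second (Proposition \ref{prop:pair}) says that square integrable functionals of two different particles have covariance $O(1/N)$, again for every edge law. It removes the smoothness of the test function, and is proved by a cavity (leave-one-out) argument.

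\subsection{Organization}
Section \ref{sec:model} describes the model and Section \ref{sec:results} states the theorems. Section \ref{sec:prelim} collects preliminary estimates, two of which are proved in the Appendix. Theorems \ref{thm:clt} and \ref{thm:cov} are proved in Sections \ref{sec:pfclt} and \ref{sec:pfcov}, and the other two theorems in Section \ref{sec:pfrest}.

\subsection{Notation}
Fix $T<\infty$. Time integrals without limits are over $[0,T]$. Let $\mathcal C$ be the space of continuous paths $[0,T]\to\R^d$, with $\|x\|_{*,t}\doteq\sup_{s\le t}|x_s|$ and $\|x\|_*\doteq\|x\|_{*,T}$. We write $\langle f,\mu\rangle\doteq\int f\,d\mu$. The $L^q$ norm of a random variable is $\|\cdot\|_q$, and $\|\cdot\|_{q,\xi}$ is the same norm conditionally on all edge processes. A function on a Euclidean space is \emph{smooth} if it and all its derivatives are bounded. A \emph{smooth cylinder function} on $\mathcal C$ is a smooth function of finitely many values of the path. Inequalities between vectors or matrices are entrywise. Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on the coefficients, on $T$ and on moment exponents, but \emph{never on $N$ or on the law of the edges}.

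We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM} in the following form. If $F$ is a square integrable function of independent variables, then $\Var F\le\sum_j\E(F-F_j)^2$, where $F_j$ is either a function of the variables other than the $j$-th, or the value of $F$ after the $j$-th variable is resampled.

\section{Model}\label{sec:model}

\subsection{Random graph}
Each vertex $i\in\Nb\doteq\{1,\dots,N\}$ has a deterministic type $\alpha(i)\in\{1,\dots,K\}$. Every type has at least $c_*N$ vertices, where $c_*>0$ is fixed. Set $\xi_{ii}\equiv1$. Let $\{\xi_{ij}=\xi_{ji}:i<j\}$ be independent $\{0,1\}$-valued processes on $[0,T]$, right continuous with left limits, such that
\[
\Pb(\xi_{ij}(t)=1)=p_{\alpha(i)\alpha(j),N}(t),\qquad i\ne j,
\]
for some functions $p_{\alpha\gamma,N}:[0,T]\to[0,1]$. We call the law of such a family an \emph{edge law}. Nothing else is assumed. In particular the edges need not be Markov, and need not be identically distributed as processes. Let $N_{i,\gamma}(t)\doteq\sum_{j:\alpha(j)=\gamma}\xi_{ij}(t)$ and, with $0/0=0$,
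\[
w_{ij}(t)\doteq\frac{\xi_{ij}(t)}{N_{i,\alpha(j)}(t)},\qquad \bar w_{ij}\doteq\int w_{ij}(t)\,dt .
\]
The rows of $w(t)$ sum to at most $K$. When $K=1$ we drop the types from the notation and define
\begin{equation}\label{eq:param}
\theta_N(t)\doteq\E\frac1{N_i(t)},\qquad \tau_N\doteq\int\theta_N(t)\,dt,\qquad
\delta_N\doteq\frac1N\sum_{i\ne j}\E\,\bar w_{ij}^{\,2}.
\end{equation}
Thus $\theta_N=(1-(1-p_N)^N)/(Np_N)$, read as $1$ if $p_N=0$, is the mean weight of a self-loop. One can think of $1/\delta_N$ as an effective degree. We have
\begin{equation}\label{eq:theta}
\frac1{1+Np_N(t)}\le\frac1{\E N_i(t)}\le\theta_N(t)\le\frac2{1+Np_N(t)},\qquad \delta_N\le T\tau_N ,
\end{equation}
the last inequality because $\sum_jw_{ij}(t)^2=1/N_i(t)$.

\begin{example}[{\bf Static graphs}]\label{ex:static}
Let $K=1$ and $\xi_{ij}(t)\equiv\xi_{ij}(0)$. Then $\delta_N=T^2\E[(N_1-1)/N_1^2]$. This tends to $0$ if $Np_N\to\infty$, and has a positive limit if $Np_N\to a\in(0,\infty)$.
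\end{example}

\begin{example}[{\bf Fast switching}]\label{ex:fast}
Let $K=1$ and let each edge be a stationary Markov chain that switches off at rate $r_N$. Then $\E\bar w_{ij}^2\le\E(\int\xi_{ij}\,dt)^2\le T^2p_N^2+2Tp_N/r_N$. If $Np_N\to a\in(0,\infty)$ and $r_N\to\infty$, however slowly, then $\delta_N\to0$ and $\theta_N\to(1-e^{-a})/a$.
\end{example}

\subsection{Interacting particle system}
Let $V^i\doteq(X^i_0,W^i)$, where $X^i_0$ has law $\mu_0^{\alpha(i)}$ and $W^i$ is a standard Brownian motion in $\R^d$. The initial values, the Brownian motions and the edges are mutually independent. We use the filtration that contains the initial values and the entire edge processes at time $0$, and reveals the Brownian motions progressively. The particles solve
\begin{equation}\label{eq:Z}
Z^i_t=X^i_0+\int_0^tB^i_s(Z_s)\,ds+W^i_t,\qquad B^i_t(z)\doteq\sum_{j=1}^Nw_{ij}(t)\,b_{ij}(z^i,z^j).
\end{equation}
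Here $b_{ij}\doteq b_{\alpha(i)\alpha(j)}$ for $i\ne j$, and $b_{ii}(x,y)\doteq b^\circ_{\alpha(i)}(x)$. The following is assumed throughout.

\begin{condition}\label{cond}
The functions $b_{\alpha\gamma}:\R^{2d}\to\R^d$ and $b^\circ_\alpha:\R^d\to\R^d$ are bounded by $L$ and $L$-Lipschitz.
\end{condition}

The drift in \cite{BBW} is the case $b^\circ_\alpha(x)=b_{\alpha\alpha}(x,x)$. A separate $b^\circ$ is convenient when we mollify. The McKean--Vlasov diffusions are the unique solutions (cf.\ \cite{Sz91}) of
\begin{equation}\label{eq:X}
X^i_t=X^i_0+\int_0^t\beta^{\alpha(i)}_s(X^i_s)\,ds+W^i_t,\qquad
\beta^\alpha_t(x)\doteq\sum_{\gamma=1}^K\langle b_{\alpha\gamma}(x,\cdot),\mu^\gamma_t\rangle ,
\end{equation}
where $\mu^\gamma$ is the law on $\mathcal C$ of any $X^j$ of type $\gamma$, and $\mu^\gamma_t$ is its marginal at time $t$.

One example, which belongs to the class considered in \cite{BBW}, will show that all our conditions are sharp.

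\begin{example}[{\bf A triangular drift}]\label{ex:tri}
Let $K=1$, $d=3$, $b(x,y)=(0,\sin y_1,0)$ and $b^\circ(x)=b(x,x)$. Initially the first coordinate is uniform on $[0,2\pi]$ and the other two vanish. Write $(P,Q,S)$ for the coordinates of a path, and $Z^i=(P^i,Q^i,S^i)$. Then the $P^i$ and $S^i$ are independent Brownian motions, and
\[
Q^i_t=W^{i,2}_t+\sum_j\int_0^tw_{ij}(s)\sin P^j_s\,ds,\qquad \E\sin P^j_s=0,\qquad \E[\sin P^j_s\sin P^j_t]=\tfrac12e^{-|t-s|/2}.
\]
Under $\mu$ the three coordinates are independent Brownian motions.
\end{example}

\section{Fluctuations and central limit theorems}\label{sec:results}

Let $L^q$ be the space of tuples $\phi=(\phi_\alpha)$ with $\|\phi\|_q\doteq\max_\alpha\|\phi_\alpha\|_{L^q(\mu^\alpha)}<\infty$. Let $L^q_c$ be the subspace on which $\langle\phi_\alpha,\mu^\alpha\rangle=0$ for all $\alpha$. Write $\phi(Z^i)$ for $\phi_{\alpha(i)}(Z^i)$, and for $\phi\in L^2$ set
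\[
\eta^N(\phi)\doteq\frac1{\sqrt N}\sum_{i=1}^N\phi(Z^i),\qquad \bar\eta^N(\phi)\doteq\eta^N(\phi)-\E\eta^N(\phi),\qquad v_N(\phi)\doteq\Var\eta^N(\phi).
\]
The mean exists by \eqref{eq:compare} below. Convergence of fields always means convergence of finite dimensional distributions.

\subsection{Central limit theorem for all edge laws}
Our main result is the following. Here $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{thm:clt}
Let $K\ge1$, $q>2$ and $\phi\in L^q_c$, $\phi\ne0$. For every $N$ and every edge law,
\begin{equation}\label{eq:varbounds}
c\,\|\phi\|_1^2\le v_N(\phi)\le C\,\|\phi\|_q^2 ,
\end{equation}
with $c,C$ independent of $\phi$. Moreover,
\[
\lim_{N\to\infty}\ \sup_{\text{\rm edge laws}}\ \sup_{x\in\R}\Big|\Pb\Big(\bar\eta^N(\phi)\le x\sqrt{v_N(\phi)}\Big)-\Phi(x)\Big|=0 .
\]
\end{theorem}

Since $\bar\eta^N$ is linear, along any sequence of edge laws its finite dimensional distributions on $L^q_c$ are tight, and all their limit points are centered Gaussian.

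\subsection{Integral operators and the limiting covariance}\label{sec:op}
For the rest of this section $K=1$. Given a measurable $\theta:[0,T]\to[0,1]$, let $\bar X$, with law $\mu^\theta$, solve the McKean--Vlasov equation
\begin{equation}\label{eq:Xbar}
\bar X_t=X_0+\int_0^t\bar\beta_s(\bar X_s)\,ds+W_t,\qquad
\bar\beta_t(x)\doteq\theta(t)b^\circ(x)+(1-\theta(t))\langle b(x,\cdot),\mu^\theta_t\rangle .
\end{equation}
Let $\tilde b_t(x,y)\doteq b(x,y)-\langle b(x,\cdot),\mu^\theta_t\rangle$. Every $\psi\in L^2(\mu^\theta)$ has a martingale representation
\begin{equation}\label{eq:rep}
\psi(\bar X)=\psi_0(X_0)+\int h^\psi_t(\bar X)\cdot dW_t .
\end{equation}
For $y\in\mathcal C$ define
\begin{equation}\label{eq:A}
\begin{aligned}
A_\theta\psi(y)&\doteq\E\Big[\psi(\bar X)\int(1-\theta(t))\,\tilde b_t(\bar X_t,y_t)\cdot dW_t\Big]\\
&=\int(1-\theta(t))\,\E\big[h^\psi_t(\bar X)\cdot\tilde b_t(\bar X_t,y_t)\big]\,dt .
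\end{aligned}
\end{equation}
The adjoint on $L^2(\mu^\theta)$ is
\begin{equation}\label{eq:Astar}
A_\theta^*\rho(\bar X)=\int(1-\theta(t))\Big(\int_{\mathcal C}\tilde b_t(\bar X_t,y_t)\rho(y)\,\mu^\theta(dy)\Big)\cdot dW_t .
\end{equation}
Write $\rho_t$ for the conditional expectation of $\rho$ given the path up to time $t$. Then $\|(A^*_\theta\rho)_t\|_2^2\le4L^2\int_0^t\|\rho_s\|_2^2\,ds$, and so $\|A_\theta^n\|^2\le(4L^2T)^n/n!$. Hence $I-A_\theta$ is invertible. Since $A_\theta$ maps $L^2(\mu^\theta)$ continuously into the bounded centered functions, $I-A_\theta$ is also an isomorphism of $L^q_c(\mu^\theta)$ for each $q\ge2$. By \eqref{eq:compare} below, the class $L^{2+}\doteq\bigcup_{q>2}L^q$ is the same for $\mu$ and $\mu^\theta$.

\begin{theorem}\label{thm:cov}
Let $K=1$ and suppose $\theta_N\to\theta$ weakly in $L^2[0,T]$. If $\delta_N\to0$, then $\{\bar\eta^N(\phi):\phi\in L^{2+}\}$ converges to the centered Gaussian field with covariance
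\begin{equation}\label{eq:cov}
\big\langle(I-A_\theta)^{-1}(\phi-\langle\phi,\mu^\theta\rangle),\ (I-A_\theta)^{-1}(\phi'-\langle\phi',\mu^\theta\rangle)\big\rangle_{L^2(\mu^\theta)} .
\end{equation}
Conversely, in Example \ref{ex:tri} this convergence implies $\delta_N\to0$.
\end{theorem}

The hypothesis on $\theta_N$ always holds along subsequences. For $\theta=0$ we have $\mu^\theta=\mu$, and $A\doteq A_0$ is the operator in \cite[Section 4.2]{BBW}, once $W$ is viewed as a function of $X$. We denote by $\{\eta(\phi):\phi\in L^2_c\}$ the Gaussian field with covariance \eqref{eq:cov} for $\theta=0$. It is the limit in \cite[Theorem 4.2]{BBW}. By \eqref{eq:theta}, Theorem \ref{thm:cov} gives this limit whenever $Np_N(\cdot)\to\infty$ in measure. The theorem also covers Example \ref{ex:fast}, where the mean degree is bounded.

\subsection{Square integrable test functions and the centering}

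\begin{theorem}\label{thm:L2}
Let $K=1$.
\begin{enumerate}
\item[(a)] If $\sup_N\tau_N\log N<\infty$, then $\{\bar\eta^N(\phi):\phi\in L^2_c\}$ converges to $\{\eta(\phi):\phi\in L^2_c\}$.
\item[(b)] Suppose the graphs are static and $\liminf_NNp_N/\log N=0$. Then in Example \ref{ex:tri} there is $\phi\in L^2_c$ such that $\{\eta^N(\phi)-c_N\}$ is not tight for any real sequence $(c_N)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:center}
Let $K=1$. For $\phi\in L^2_c$ put $\psi\doteq(I-A)^{-1}\phi$, and define $k_\phi\in L^2[0,T]$ by $k_\phi(t)\doteq\E[h^\psi_t(X)\cdot(b^\circ-\beta_t)(X_t)]$. For every edge law,
\begin{equation}\label{eq:bias}
\Big|\E\eta^N(\phi)-\sqrt N\int\theta_N(t)k_\phi(t)\,dt\Big|\le C\sqrt N\,\tau_N\|\phi\|_2 .
\end{equation}
If
\begin{equation}\label{eq:sharp}
\frac{\sqrt N}{1+Np_N(\cdot)}\to0\quad\text{weakly in }L^2[0,T],
\end{equation}
then $\{\eta^N(\phi):\phi\in L^2_c\}$ converges to $\{\eta(\phi):\phi\in L^2_c\}$. Conversely, in Example \ref{ex:tri} this convergence implies \eqref{eq:sharp}.
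\end{theorem}

Nonnegative functions tend to $0$ weakly in $L^2$ exactly when they are bounded in $L^2$ and tend to $0$ in $L^1$. By \eqref{eq:theta}, condition \eqref{eq:sharp} is therefore equivalent to $\sqrt N\theta_N\to0$ weakly. When $p_N$ is constant in time it reads $Np_N^2\to\infty$, which is the threshold that \cite{SY} expect to be sharp in their setting.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Deletion and influence}
For $S\subset\Nb$, a superscript $\sm S$ marks an object computed after deleting the vertices in $S$ and their edges. The degrees are recomputed, the remaining $V^i$ are unchanged, and $w^{\sm S}_{il}=0$ for $l\in S$. For $i,l\notin S$ with $|S|\le2$ we have $w_{il}\le w_{il}^{\sm S}\le3w_{il}$. For distinct $i,j,k$,
\begin{equation}\label{eq:del}
|w_{il}-w^{\sm j}_{il}|\le2w_{ij}(\one_{l=j}+w_{il}),\qquad
\sum_l\big|w_{il}-w^{\sm j}_{il}-w^{\sm k}_{il}+w^{\sm jk}_{il}\big|\le8w_{ij}w_{ik}.
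\end{equation}
Indeed, if $j$ is one of $n\ge2$ neighbors of $i$ of its type, then deleting $j$ changes each of the other $n-1$ weights by $1/(n(n-1))\le2/n^2$. The sum in \eqref{eq:del} vanishes unless $j$ and $k$ are neighbors of $i$ of the same type, and then it is at most $4/(n(n-1))$.

To \emph{erase} the edge $\{i,j\}$ means to set $\xi_{ij}\equiv0$. This acts on row $i$ of $w$ like deleting $j$, acts on row $j$ like deleting $i$, and does not affect the other rows.

Let $\hat w(t)\doteq I+w(t)$. Fix $\lambda\ge1$, sufficiently large in terms of $d$, $K$ and $L$, and set
\[
G\doteq\sum_{n\ge0}\lambda^n\int_{T>t_1>\dots>t_n>0}\hat w(t_1)\cdots\hat w(t_n)\,dt_1\cdots dt_n\ \ge\ I+\int\hat w(t)\,dt .
\]
By iteration, for a bounded measurable $x:[0,T]\to\R_+^N$ and $f\in\R^N_+$,
\begin{equation}\label{eq:gron}
x(t)\le f+\lambda\int_0^t\hat w(s)x(s)\,ds\ \text{ for all }t\quad\Longrightarrow\quad x(t)\le Gf\ \text{ for all }t .
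\end{equation}
The same holds on the index set $\Nb\sm\{i\}$ with $\hat w^{\sm i}$ and $\Gamma^i\doteq G^{\sm i}$. We extend $\Gamma^i$ by zeros.

An \emph{influence matrix} is a product of a bounded number of factors, each equal to $G$, to some $\Gamma^i$, or to $\hat w(t)$ for a deterministic $t$. Its row sums are bounded by a constant. Its column sums $a_j(\Pi)\doteq\sum_i\Pi_{ij}$ are not, but they obey the following bound.

\begin{lemma}\label{lem:infl}
For every influence matrix $\Pi$ and $k\ge1$ we have $\max_j\|a_j(\Pi)\|_k\le C$. The constant depends on $\Pi$ only through the number of factors.
\end{lemma}

Let $\cH_i$ be the $\sigma$-field generated by $\{V^l:l\ne i\}$ and the edges not incident to $i$. The matrix $\Gamma^i$ is $\cH_i$-measurable, and row $i$ of $w$ is independent of $\cH_i$. For $m\ne i$ put
\begin{equation}\label{eq:pi}
\pi^i_m(t)\doteq\sum_{l\ne i}w_{il}(t)\Gamma^i_{lm},\qquad\text{so that}\quad w_{im}\le\pi^i_m,\quad\sum_{m\ne i}\pi^i_m\le C .
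\end{equation}

\begin{lemma}\label{lem:edge}
For $l\ne i$, let $w^\star_{il}(t)$ be the conditional expectation of $w_{il}(t)$ given all edges other than $\xi_{il}$. Then $\|w^\star_{il}(t)\|_2\le C/N$. Consequently, for $\cH_i$-measurable $f_m\ge0$,
\begin{equation}\label{eq:avg}
\E[\pi^i_m(t)\mid\cH_i]\le\frac CN\,a_m(\Gamma^i),\qquad \E\sum_{m\ne i}\pi^i_m(t)f_m\le C\max_m\|f_m\|_2 .
\end{equation}
\end{lemma}

These two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:first}
Let $|S|\le1$ and $j\notin S$. In the system $Z^{\sm S}$, either delete $j$ or resample $V^j$. For $i\notin S\cup\{j\}$, the change in the $i$-th path starts from $0$ and has total variation at most $G_{ij}$.
\end{lemma}

\begin{proof}
Let $x_i(t)$ be the variation of the change on $[0,t]$. Set $x_j\equiv1$, and $x_l\equiv0$ for $l\in S$. By \eqref{eq:del} and Condition \ref{cond}, the two drifts of particle $i$ differ by at most $Cw_{ij}+C\sum_{l\ne j}w_{il}(x_i+x_l)\le\lambda(\hat wx)_i$. Apply \eqref{eq:gron} with $f$ the $j$-th unit vector.
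\end{proof}

\subsection{Girsanov densities}
For a Brownian motion $W$ and a bounded progressive process $u$, let
\[
\cE_t(u)\doteq\exp\Big(\int_0^tu\cdot dW-\frac12\int_0^t|u|^2ds\Big),\qquad \cE(u)\doteq\cE_T(u).
\]
If $\int|u|^2dt\le C$, then all positive and negative moments of $\cE_t(u)$ are bounded, also conditionally on the information at time $0$. Let $Y$ and $Y'$ be obtained from $X_0+W$ by adding progressive drifts bounded by $C$. Girsanov's theorem and H\"older's inequality, each used twice, give
\begin{equation}\label{eq:compare}
\|f(Y)\|_{r,\xi}\le C\|f(Y')\|_{q,\xi},\qquad 1\le r<q<\infty.
\end{equation}
With $u^a\doteq u'+a(u-u')$, differentiation in $a$ gives
\begin{equation}\label{eq:interp}
\cE(u)-\cE(u')=\int_0^1\cE(u^a)\Big(\int(u_t-u'_t)\cdot(dW_t-u^a_t\,dt)\Big)da .
\end{equation}
Suppose $|u|,|u'|\le C$ and $|u_t-u'_t|\le g(t)$, where $g$ is known at time $0$. Then \eqref{eq:interp} and the Burkholder--Davis--Gundy (BDG) inequality show that, conditionally on time $0$,
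\begin{equation}\label{eq:Elip}
\|\cE(u)-\cE(u')\|_4\le C\Big(\int g^2dt\Big)^{1/2}.
\end{equation}

\section{Proof of Theorem \ref{thm:clt}}\label{sec:pfclt}

\subsection{Reduction to four propositions}
Let $b^\eps_{\alpha\gamma}$ and $b^{\circ,\eps}_\alpha$ be standard mollifications at scale $\eps$, in $\R^{2d}$ and $\R^d$ respectively. They are smooth, satisfy Condition \ref{cond}, and are within $C\eps$ of the original functions. Let $\bar\eta^{N,\eps}$ be the field of the system with these coefficients, built from the same edges and the same $V^i$.

\begin{proposition}\label{prop:pair}
For $i\ne j$, $f\in L^2(\mu^{\alpha(i)})$ and $g\in L^2(\mu^{\alpha(j)})$,
\[
|\Cov(f(Z^i),g(Z^j))|\le\frac CN\|f\|_2\|g\|_2 .
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
For $q>2$ and $\phi\in L^q_c$ we have $v_N(\phi)\ge c\|\phi\|_1^2$.
\end{proposition}

\begin{proposition}\label{prop:smooth}
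Suppose the coefficients are smooth and the $\phi_\alpha$ are smooth cylinder functions. Then, with $C$ depending also on $\phi$,
\[
\big|\E e^{\im u\bar\eta^N(\phi)}-e^{-u^2v_N(\phi)/2}\big|\le C(u^2+|u|^3)N^{-1/4},\qquad u\in\R .
\]
\end{proposition}

\begin{proposition}\label{prop:moll}
If the $\phi_\alpha$ are smooth cylinder functions, then $\|\bar\eta^N(\phi)-\bar\eta^{N,\eps}(\phi)\|_2\to0$ as $\eps\to0$, uniformly in $N$ and in the edge law.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The lower bound in \eqref{eq:varbounds} is Proposition \ref{prop:lower}. The upper bound holds for all $\phi\in L^q$, by \eqref{eq:compare} for the diagonal terms and Proposition \ref{prop:pair} for the others.

For a centered random variable $Y$, the quantity $|\E e^{\im uY}-e^{-u^2\E Y^2/2}|$ is a $2|u|$-Lipschitz function of $Y\in L^2(\Pb)$. Smooth cylinder functions are dense in $L^q$. By the upper bound and Proposition \ref{prop:moll}, $\bar\eta^N(\phi)$ can thus be approximated in $L^2(\Pb)$, uniformly in $N$ and the edge law, by fields to which Proposition \ref{prop:smooth} applies. Hence
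\[
\E e^{\im u\bar\eta^N(\phi)}-e^{-u^2v_N(\phi)/2}\to0
\]
along every sequence of edge laws. Every subsequence has a further one along which $v_N(\phi)$ converges in $(0,\infty)$. Therefore $\bar\eta^N(\phi)/\sqrt{v_N(\phi)}$ converges in law to a standard normal variable, and the distribution functions converge uniformly. As the sequence of edge laws was arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pair}}\label{sec:frozen}
To \emph{freeze} particle $i$ means to prescribe its path to be $X^i$, and to let the other particles solve their equations with this input. Fix $i$ and consider any one of three systems:
\begin{itemize}
\item only $i$ is frozen;
\item $i$ and another vertex $j$ are frozen;
\item $i$ is frozen and another vertex $j$ is deleted.
\end{itemize}
Let $Y$ denote its paths. Let $\Delta_t$ be the drift that \eqref{eq:Z}, on the remaining graph, assigns to particle $i$ at $Y_t$, minus $\beta_t^{\alpha(i)}(X^i_t)$. We call $\cE(\Delta)$, taken with respect to $W^i$, the \emph{density of $i$}. By Girsanov's theorem, weighting by the densities of all frozen particles turns the law of $Y$ into that of the unfrozen system on the same graph.

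\begin{lemma}\label{lem:cavity}
In each of the three systems, for every remaining vertex $k\ne i$, frozen or not, and every $f\in L^2(\mu^{\alpha(i)})$,
\begin{gather}
\E\,\|\cE(\Delta)-\cE(\Delta^{\sm k})\|_{4,\xi}^2\le C/N,\label{eq:cav1}\\
\big|\E\big[f(X^i)(\cE(\Delta)-\cE(\Delta^{\sm k}))\mid\cH_i\big]\big|\le\frac CN\,\|f\|_2\,a_k\big((\Gamma^i)^2\big).\label{eq:cav2}
\end{gather}
\end{lemma}

For fast edges the difference of the densities can really be of order $N^{-1/2}$. So \eqref{eq:cav2} does not follow from a bound on its size, and we have to use the averaging over the edges at $i$.

\begin{proof}
Write $\Gamma=\Gamma^i$ and $\pi_m=\pi^i_m$. The path of $i$ is prescribed, so the proof of Lemma \ref{lem:first} can be run on $\Nb\sm\{i\}$, where all the weights involved are at most $3w^{\sm i}$. It shows that deleting $k$ moves $Y^m$ by at most $\Gamma_{mk}$ for $m\ne i,k$. Likewise, erasing the edge $\{i,l\}$ moves $Y^l$ by at most $2KLT$, and hence moves each $Y^m$ by at most $C\Gamma_{ml}$. This remains true after $k$ is deleted. Together with \eqref{eq:del} we obtain
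\begin{equation}\label{eq:twofacts}
|\Delta_t-\Delta^{\sm k}_t|\le C\pi_k(t),\qquad\text{erasing $\{i,l\}$ changes $\Delta_t$ and $\Delta_t^{\sm k}$ by at most $C\pi_l(t)$.}
\end{equation}
Since $\pi_k^2\le C\pi_k$, the bound \eqref{eq:cav1} follows from \eqref{eq:Elip}, \eqref{eq:avg} and Lemma \ref{lem:infl}.

For \eqref{eq:cav2}, add $\cH_i$ to the filtration at time $0$. The process $W^i$ remains a Brownian motion. Let $\E'$ denote integration over $V^i$ alone. By \eqref{eq:twofacts},
\[
\Delta_t-\Delta_t^{\sm k}=\sum_{l\ne i}\Gamma_{lk}\,w_{il}(t)\,\zeta_t
\]
for a progressive $\zeta$ with $|\zeta|\le C$. In view of \eqref{eq:interp}, it is enough to prove that for every $l\ne i$ and every fixed convex combination $u$ of $\Delta$ and $\Delta^{\sm k}$,
\begin{equation}\label{eq:oneedge}
\Big|\E\Big[f(X^i)\cE(u)\int w_{il}\,\zeta\cdot(dW^i-u\,dt)\Bigm|\cH_i\Big]\Big|\le\frac CN\|f\|_2\,a_l(\Gamma).
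\end{equation}
Note that $a_l(\Gamma)\ge1$. The $dt$ term is at most $C\|f\|_2\E\bar w_{il}\le C\|f\|_2/N$.

In the $dW^i$ term, replace $\cE(u)$ by $\cE(\tilde u)$, where $\tilde u$ is computed with $\{i,l\}$ erased. Apply H\"older's inequality under $\E'$ with exponents $2,4,4$, followed by \eqref{eq:Elip}, \eqref{eq:twofacts} and BDG. The error is at most
\[
C\|f\|_2\Big(\int\pi_l^2\,dt\Big)^{1/2}\Big(\int w_{il}^2\,dt\Big)^{1/2}\le C\|f\|_2\int\pi_l\,dt .
\]
By \eqref{eq:avg}, its conditional mean given $\cH_i$ is at most $C\|f\|_2a_l(\Gamma)/N$.

The variable $f(X^i)\cE(\tilde u)$ does not depend on $\xi_{il}$, and so neither does the integrand $H$ in its martingale representation with respect to $W^i$. Under $\E'$ this variable has $L^{3/2}$ norm at most $C\|f\|_2$. Hence $\E'(\int|H|^2dt)^{1/2}\le C\|f\|_2$ by the BDG and Doob inequalities. Integrating out $\xi_{il}$ and using Lemma \ref{lem:edge}, we bound the remaining term by
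\begin{align*}
\Big|\E\Big[\int w_{il}\,\zeta\cdot H\,dt\Bigm|\cH_i\Big]\Big|
&\le C\,\E\Big[\int w^\star_{il}\,|H|\,dt\Bigm|\cH_i\Big]\\
&\le C\|f\|_2\,\E\Big(\int(w^\star_{il})^2dt\Big)^{1/2}\le\frac CN\|f\|_2 .
\end{align*}
This proves \eqref{eq:oneedge}.
\end{proof}

We now prove the proposition. By \eqref{eq:compare} we may subtract constants and rescale so that $\E f(Z^i)=\E g(Z^j)=0$ and $\|f\|_2,\|g\|_2\le1$. Abbreviate $f=f(X^i)$ and $g=g(X^j)$. Let $\cE_i,\cE_j$ be the densities of $i$ and $j$ when both are frozen. Let $\cE^0_i$ be the density of $i$ when $j$ is deleted, and define $\cE^0_j$ symmetrically. The covariance equals
\begin{align*}
\E[fg\,\cE_i\cE_j]={}&\E[fg(\cE_i-\cE_i^0)(\cE_j-\cE^0_j)]+\E[f(\cE_i-\cE_i^0)\,g\cE^0_j]\\
&+\E[g(\cE_j-\cE^0_j)\,f\cE^0_i]+\E[f\cE^0_i\,g\cE^0_j].
\end{align*}
Since $\|fg\|_{2,\xi}\le1$, the first term is $O(1/N)$ by H\"older's inequality and \eqref{eq:cav1}. The variable $g\cE^0_j$ is $\cH_i$-measurable and bounded in $L^{3/2}$. So the second term is $O(1/N)$ by \eqref{eq:cav2} with $k=j$ and Lemma \ref{lem:infl}. The third term is symmetric to the second.

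Given the data that involve neither $i$ nor $j$, the variables $f\cE^0_i$ and $g\cE^0_j$ are independent. The last term is therefore $\E[\Psi_i\Psi_j]$, where $\Psi_i\doteq\E[f\cE^0_i\mid\cH_i]$ and $\Psi_j\doteq\E[g\cE^0_j\mid\cH_j]$ are functions of those data. Group the data into independent blocks, the $k$-th consisting of $V^k$ and the edges from $k$ to smaller vertices. Deleting $k$ removes the dependence on this block. The Efron--Stein inequality and \eqref{eq:cav2}, for the third system, give
\[
\Var\Psi_i\le\frac C{N^2}\sum_k\E\,a_k\big((\Gamma^i)^2\big)^2\le\frac CN .
\]
Also $\E\Psi_i=\E f(Z^{i\sm j})-\E f(Z^i)=O(1/N)$, by \eqref{eq:cav2} for the first system. The same bounds hold for $\Psi_j$. Hence $|\E[\Psi_i\Psi_j]|\le C/N$. \qed

\subsection{Proof of Proposition \ref{prop:lower}}
We construct a random variable with variance $O(N)$ whose covariance with $F\doteq\sum_i\phi(Z^i)$ is of order $N$. Set
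\[
u^{ii}_t\doteq\beta^{\alpha(i)}_t(Z^i_t)-B^i_t(Z_t),\qquad u^{li}_t\doteq B_t^{l\sm i}(Z_t)-B^l_t(Z_t)\quad(l\ne i).
\]
By \eqref{eq:del}, $|u^{li}|\le C\hat w_{li}$. Let $R^i_t$ be the stochastic exponential of $\sum_l\int_0^tu^{li}\cdot dW^l$. Under $R^i_T\,d\Pb$, given the edges, $Z^i$ has law $\mu^{\alpha(i)}$ and is independent of the other particles.

Let $\chi_i$ be the indicator of $\{\int a_i(\hat w(t))\,dt\le\Lambda\}$. By Lemma \ref{lem:infl} we can fix $\Lambda$ so that $\E\chi_i\ge1/2$. On this event $\sum_l\int|u^{li}|^2dt\le C$, so $\chi_i\|R^i_t\|_{2,\xi}\le C$. Put
\[
\psi_\alpha\doteq\sgn\phi_\alpha-\langle\sgn\phi_\alpha,\mu^\alpha\rangle,\qquad M^i\doteq\chi_i\,\psi(Z^i)R^i_T,\qquad M\doteq\sum_iM^i .
\]
Then $\E M^i=0$ and $\E[M^i\phi(Z^l)]=0$ for $l\ne i$. Therefore
\begin{equation}\label{eq:covFM}
\Cov(F,M)=\sum_i\E\chi_i\,\|\phi_{\alpha(i)}\|_{L^1(\mu^{\alpha(i)})}\ge\tfrac12c_*N\|\phi\|_1 .
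\end{equation}

Let $m^i_t(x)$ be the $\mu^{\alpha(i)}$-conditional expectation of $\psi_{\alpha(i)}$ given the path $x$ up to time $t$. It is bounded by $2$. By martingale representation and absolute continuity, $dm^i_t(Z^i)=h^i_t\cdot(dW^i_t-u^{ii}_tdt)$ for some progressive $h^i$. By It\^o's formula, $\chi_im^i_t(Z^i)R^i_t$ has no drift, and so
\[
M^i=\chi_im^i_0(X^i_0)+\sum_l\int H^{li}\cdot dW^l,\qquad |H^{li}_t|\le Cw_{li}(t)\chi_iR^i_t\quad(l\ne i).
\]
Also $\E\int|H^{ii}|^2dt\le\E(M^i)^2\le C$. The variables $m^i_0(X^i_0)$ are centered, independent, and independent of the edges. Since the rows of $w$ have bounded sums,
\begin{align*}
\E M^2&\le CN+C\sum_l\E\int\Big(\sum_iw_{li}(t)\chi_iR^i_t\Big)^2dt\\
&\le CN+C\sum_i\E\int a_i(\hat w(t))\,\chi_i(R^i_t)^2dt\le CN .
\end{align*}
Now apply the Cauchy--Schwarz inequality to \eqref{eq:covFM}. \qed

\subsection{Proof of Proposition \ref{prop:smooth}}
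Let $F\doteq\sum_i\phi(Z^i)$ and $F^{\sm S}\doteq\sum_{i\notin S}\phi(Z^{i\sm S})$. For any quantity $H$ write $D_jH\doteq H-H^{\sm j}$.

\begin{lemma}\label{lem:second}
For smooth data, $|D_jF|\le Ca_j(G)$ and $\sum_{j\ne k}|D_jD_kF|\le Ca_k(G^3)$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:first}. For the second we use that, for smooth $f$,
\begin{equation}\label{eq:C2}
|f(z)-f(z')-f(z'')+f(z''')|\le C|z-z'-z''+z'''|+C|z'-z'''|\,|z''-z'''| .
\end{equation}
Fix $j\ne k$. Let $y^{jk}_i(t)\doteq\|D_jD_kZ^i\|_{*,t}$ for $i\ne j,k$, and $y^{jk}_j=y^{jk}_k=0$. For $i\ne j,k$ and $S\subset\{j,k\}$, the drift of $Z^{i\sm S}$ is $\sum_lw_{il}^{\sm S}g_l^{\sm S}$. Here $g_l^{\sm S}\doteq b_{il}(Z^{i\sm S},Z^{l\sm S})$ for $l\notin S$, and $g_l^{\sm S}\doteq0$ for $l\in S$. The discrete product rule reads
\[
D_jD_k(w_{il}g_l)=(D_jD_kw_{il})\,g_l+(D_jw^{\sm k}_{il})\,D_kg_l+(D_kw^{\sm j}_{il})\,D_jg_l+w^{\sm jk}_{il}\,D_jD_kg_l .
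\]
By Lemma \ref{lem:first}, $|D_kg_l|\le C(G_{ik}+G_{lk})$. This includes $l=k$, because $G_{kk}\ge1$. The last term vanishes for $l\in\{j,k\}$, and otherwise we bound it by \eqref{eq:C2} and Lemma \ref{lem:first}. Write $\Pi(t)\doteq\hat w(t)G$. Using \eqref{eq:del}, we find that the second difference of the drift is at most $\lambda(\hat wy^{jk})_i+Cf^{jk}_i$, where
\[
f^{jk}_i\doteq w_{ij}w_{ik}+w_{ij}(\Pi_{ik}+G_{jk})+w_{ik}(\Pi_{ij}+G_{kj})+\sum_lw_{il}(G_{ij}+G_{lj})(G_{ik}+G_{lk}).
\]
All row sums are bounded, so $\sum_jf^{jk}_i(t)\le C\Pi_{ik}(t)$. Since $\int\Pi\,dt\le G^2$, \eqref{eq:gron} gives $\sum_{j\ne k}y^{jk}_i(T)\le C(G^3)_{ik}$. Finally, by \eqref{eq:C2} applied to $\phi$,
\[
|D_jD_kF|\le C(G_{jk}+G_{kj})+C\sum_i\big(y^{jk}_i(T)+G_{ij}G_{ik}\big).
\]
Summing over $j$ completes the proof.
\end{proof}

The blocks $U_j\doteq(V^j,(\xi_{jl})_{l<j})$ are independent, and $F^{\sm j}$ does not depend on $U_j$. Let $\mathcal U_j\doteq\sigma(U_1,\dots,U_j)$ and
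\[
\md_j\doteq\E[F\mid\mathcal U_j]-\E[F\mid\mathcal U_{j-1}]=\E[D_jF\mid\mathcal U_j]-\E[D_jF\mid\mathcal U_{j-1}],\qquad \cT\doteq\sum_j\md_j\,D_jF .
\]
Then $\E\cT=\Var F=Nv_N$, where $v_N=v_N(\phi)$. By Lemmas \ref{lem:infl} and \ref{lem:second}, $D_jF$ and $\md_j$ have bounded moments of all orders. Let $\varphi(u)\doteq\E e^{\im u\bar\eta^N(\phi)}$. Since $\md_j$ has mean zero given $(U_l)_{l\ne j}$,
\[
\varphi'(u)=\frac{\im}{\sqrt N}\sum_j\E\Big[\md_j\,e^{\im u\bar\eta^N(\phi)}\big(1-e^{-\im uD_jF/\sqrt N}\big)\Big].
\]
A Taylor expansion gives
\begin{equation}\label{eq:ode}
|\varphi'(u)+uv_N\varphi(u)|\le\frac{|u|}N\sqrt{\Var\cT}+\frac{Cu^2}{\sqrt N}.
\end{equation}

To bound $\Var\cT$, resample $U_k$ and mark the resulting quantities by primes. Let $Y_j\doteq|D_jF-D_jF'|$. For $j\ne k$ we have $Y_j=|D_kD_jF-D_kD_jF'|$, so $\|\sum_jY_j\|_4\le C$ by Lemma \ref{lem:second}. Define $\mathcal U_j^+$ like $\mathcal U_j$, with the pair $(U_k,U_k')$ in place of $U_k$. Then
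\[
|\md_j-\md_j'|\le\E[Y_j\mid\mathcal U^+_j]+\E[Y_j\mid\mathcal U^+_{j-1}].
\]
The dual form of Doob's inequality states that $\|\sum_j\E[Y_j\mid\mathcal G_j]\|_4\le4\|\sum_jY_j\|_4$ for every filtration $(\mathcal G_j)$ and all $Y_j\ge0$. Hence $\|\sum_j|\md_j-\md'_j|\|_4\le C$, and
\[
\|\cT-\cT'\|_2\le C\big\|\max_j|D_jF|\big\|_4+C\big\|\max_j|\md'_j|\big\|_4\le CN^{1/4}.
\]
By the Efron--Stein inequality, $\Var\cT\le CN^{3/2}$. Insert this in \eqref{eq:ode} and integrate the derivative of $e^{u^2v_N/2}\varphi(u)$. \qed

\subsection{Proof of Proposition \ref{prop:moll}}
Mark the mollified system by a tilde. By the Efron--Stein inequality for the blocks $U_j$, it suffices to show that $\|D_jF-D_j\tilde F\|_2\to0$ uniformly. Gronwall's lemma for the maximum over particles shows that corresponding paths of the two systems are within $C\eps$ of each other, both before and after $j$ is deleted.

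For $i\ne j$ let $\zeta^i\doteq D_jZ^i$. For $l\ne j$ and $a\in[0,1]$ let $Y^a_{il}\doteq(Z^{i\sm j}+a\zeta^i,Z^{l\sm j}+a\zeta^l)$. If $l=i$ we keep only the first component and regard $b_{ii}$ as a function on $\R^d$. The process $Y^a_{il}$ is a Brownian motion with bounded drift, so by \eqref{eq:compare} it has a density at each $t>0$. By Rademacher's and Fubini's theorems, $b_{il}$ is almost surely differentiable at $Y^a_{il}(t)$ for almost every $(a,t)$. Thus
\[
\dot\zeta^i_t=(B^i_t-B_t^{i\sm j})(Z_t)+\sum_{l\ne j}w^{\sm j}_{il}(t)\,J_{il}(t)(\zeta^i_t,\zeta^l_t),\qquad J_{il}(t)\doteq\int_0^1\nabla b_{il}(Y^a_{il}(t))\,da ,
\]
and the same holds with tildes. With $r=\sqrt\eps$, write
\[
\nabla b(Y)-\nabla b^\eps(\tilde Y)=(\nabla b-\nabla b^r)(Y)+\big(\nabla b^r(Y)-\nabla b^r(\tilde Y)\big)+(\nabla b^r-\nabla b^\eps)(\tilde Y).
\]
The middle term is at most $C\eps/r$. By \eqref{eq:compare}, the norms $\|\cdot\|_{2,\xi}$ of the outer terms are bounded by $C$ times the $L^4$ norms of $\nabla b-\nabla b^r$ and $\nabla b^r-\nabla b^\eps$ under the law of the driftless motion at time $t$. This law is absolutely continuous and depends only on $t$ and the types. Since $\nabla b^\eps\to\nabla b$ boundedly and almost everywhere,
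\[
\eps+\|J_{il}(t)-\tilde J_{il}(t)\|_{2,\xi}\le\omega(\eps,t)
\]
for a bounded deterministic function $\omega$, independent of $N$ and the edge law, with $\omega(\eps,t)\to0$ as $\eps\to0$ for each $t>0$.

The first terms in the equations for $\zeta^i$ and $\tilde\zeta^i$ differ by at most $C\eps w_{ij}$. Also $\|\zeta^l\|_*,\|\tilde\zeta^l\|_*\le G_{lj}$ by Lemma \ref{lem:first}. Hence $y_i(t)\doteq\|\,\|\zeta^i-\tilde\zeta^i\|_{*,t}\|_{2,\xi}$, with $y_j\equiv0$, satisfies
\[
y_i(t)\le C\int\omega(\eps,s)(\hat w(s)G)_{ij}\,ds+\lambda\int_0^t(\hat w(s)y(s))_i\,ds .
\]
By smoothness of $\phi$ we have $\|D_jF-D_j\tilde F\|_{2,\xi}\le C\sum_i(y_i(T)+\eps G_{ij})$. Now \eqref{eq:gron} and Lemma \ref{lem:infl}, applied to $G\hat w(s)G$, give
\[
\|D_jF-D_j\tilde F\|_2\le C\int\omega(\eps,s)\,ds\to0 .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:cov}}\label{sec:pfcov}

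Let $K=1$. Except in Section \ref{sec:nec}, assume $\delta_N\to0$. Let $\bar X^i$ solve \eqref{eq:Xbar} with input $V^i$, and write $\bar{\boldsymbol X}\doteq(\bar X^i)_{i\in\Nb}$. Constants in this section may depend on the test function.

\subsection{Averaging}
Call an array $s=(s_i)_{i\in\Nb}$ of nonnegative functions of the edges \emph{negligible} if $N^{-1}\sum_i\E s_i^k\to0$ for every $k\ge1$. If $s$ is negligible and $\Pi$ is an influence matrix, then $\Pi s$, $\Pi^\top s$ and $(a_i(\Pi)s_i)_i$ are negligible. This follows from Lemma \ref{lem:infl}, the Cauchy--Schwarz inequality, and the bounds
\begin{gather*}
\sum_i(\Pi s)_i^k\le C\sum_ja_j(\Pi)s_j^k,\\
\sum_j(\Pi^\top s)_j^k\le\sum_{i,j}\Pi_{ij}\,a_j(\Pi)^{k-1}s_i^k\le C\Big(\sum_ja_j(\Pi)^{2k-1}\Big)^{1/2}\Big(\sum_is_i^{2k}\Big)^{1/2}.
\end{gather*}

A \emph{kernel} is a measurable function $\kappa_t(x,y)$ on $[0,T]\times\mathcal C^2$, possibly vector valued, that is bounded and Lipschitz in $(x,y)$ uniformly in $t$. For $z\in\mathcal C^N$ consider the three expressions
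\begin{equation}\label{eq:three}
\begin{gathered}
(w_{ii}(t)-\theta(t))\,\kappa_t(z^i,z^i),\\
\sum_{l\ne i}w_{il}(t)\kappa_t(z^i,z^l)-(1-\theta(t))\langle\kappa_t(z^i,\cdot),\mu^\theta\rangle,\\
\sum_{l\ne i}w_{li}(t)\kappa_t(z^i,z^l)-(1-\theta(t))\langle\kappa_t(z^i,\cdot),\mu^\theta\rangle .
\end{gathered}
\end{equation}
A \emph{defect} $\cD_i(z)$ is a finite sum of terms $\sup_{t\le T}|\int_0^t(\cdots)\,ds|$ with integrands of these forms. The kernels do not depend on $i$ or $N$.

\begin{lemma}\label{lem:defect}
The array $e_i\doteq\|\,\|Z^i-\bar X^i\|_*\|_{2,\xi}$ is negligible. For each defect there is a negligible array $s$ such that $\|\cD_i(z)\|_{2,\xi}\le s_i$ for every random $z\in\mathcal C^N$ with $\|\,\|z^l-\bar X^l\|_*\|_{2,\xi}\le e_l$ for all $l$.
\end{lemma}

\begin{proof}
We first show that $s^0_i\doteq\|\cD_i(\bar{\boldsymbol X})\|_{2,\xi}$ is negligible. The expressions \eqref{eq:three} are bounded by $Ca_i(\hat w(t))$. So $\cD_i$ has bounded moments, and it suffices to prove $N^{-1}\sum_i\E\cD_i(\bar{\boldsymbol X})\to0$. The integral over any interval of length $h$ is at most $C\sqrt h\,(\int a_i(\hat w(t))^2dt)^{1/2}$. Using a finite grid, we may therefore replace the supremum by a fixed $t$.

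Condition on $\bar{\boldsymbol X}$, which is independent of the edges. By \eqref{eq:del}, erasing $\{i,l\}$ changes the integral by at most $C(\bar w_{il}+\bar w_{li})$. Erasing $\{l,m\}$ with $l,m\ne i$ matters only for the third expression, and changes the integral by at most $C\int(w_{li}w_{lm}+w_{mi}w_{ml})\,dt$. Moreover $\sum_m(\int w_{li}w_{lm}\,dt)^2\le\bar w_{li}^2$. By the Efron--Stein inequality, the conditional variance is at most $C\sum_{l\ne i}\E(\bar w_{il}^2+\bar w_{li}^2)$. The average of this over $i$ is at most $C\delta_N$.

In the conditional mean, $w_{ii}$ becomes $\theta_N$, while $w_{il}$ and $w_{li}$ become $(1-\theta_N)/(N-1)$. The conditional mean has the same law for all $i$. It tends to $0$ in $L^1$ by the independence of the $\bar X^l$, the weak convergence of $\theta_N$, and dominated convergence. Hence $s^0$ is negligible.

The quantity $\sup_t|\int_0^t(B^i_s(\bar{\boldsymbol X}_s)-\bar\beta_s(\bar X^i_s))\,ds|$ is bounded by a defect evaluated at $\bar{\boldsymbol X}$. For that defect \eqref{eq:gron} gives $e\le Gs^0$, so $e$ is negligible. Finally, since kernels are Lipschitz, for a general defect we can take
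\[
s_i\doteq s^0_i+C\big(a_i(G)e_i+(Ge)_i+(G^\top e)_i\big).\qedhere
\]
\end{proof}

\subsection{Smooth coefficients}
Assume that $b$ and $b^\circ$ are smooth, and let $q>2$. We show that
\begin{equation}\label{eq:vlim}
v_N(\psi-A_\theta\psi)\to\|\psi\|^2_{L^2(\mu^\theta)},\qquad\psi\in L^q_c(\mu^\theta).
\end{equation}
By \eqref{eq:varbounds} and \eqref{eq:compare}, it suffices to consider a dense set of $\psi$. By BDG, we may thus assume that in \eqref{eq:rep} the function $\psi_0$ is bounded and centered, and that $h=h^\psi$ is piecewise constant in time, with smooth cylinder functions of the past as its values. Let $g_t(y)\doteq(1-\theta(t))\E[h_t(\bar X)\cdot b(\bar X_t,y)]$. Evaluating \eqref{eq:rep} along $Z^i$, we obtain, up to an additive constant,
\begin{gather*}
\sum_i(\psi-A_\theta\psi)(Z^i)=\sum_i\Big(\psi_0(X^i_0)+\int h_t(Z^i)\cdot dW^i_t\Big)+R(Z),\\
R(z)\doteq\sum_i\int\Big[h_t(z^i)\cdot\big(B^i_t(z_t)-\bar\beta_t(z^i_t)\big)-g_t(z^i_t)\Big]dt .
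\end{gather*}
The first sum on the right has variance $N(\|\psi\|^2_{L^2(\mu^\theta)}+o(1))$, because $e$ is negligible. It remains to prove $\Var R(Z)=o(N)$. We apply the Efron--Stein inequality to the individual edges and the $V^j$.

\emph{Edges.} By \eqref{eq:gron}, erasing $\{i,j\}$ moves $Z^l$ by at most $C(G_{li}\bar w_{ij}+G_{lj}\bar w_{ji})$. It changes the function $R$ by at most $C(\bar w_{ij}+\bar w_{ji})$, and $R$ is $Ca_l(G)$-Lipschitz in $z^l$. So $R(Z)$ changes by at most $C(a_i(G^2)\bar w_{ij}+a_j(G^2)\bar w_{ji})$. As $\sum_j\bar w_{ij}^2\le T^2$, the edges contribute at most
\[
C\sum_i\E\Big[a_i(G^2)^2\sum_{j\ne i}\bar w_{ij}^2\Big]\le CN\sqrt{\delta_N}.
\]

\emph{Vertices.} Up to terms that do not involve $z^i$, the function $R(z)$ equals
\[
R_i(z)\doteq\int h_t(z^i)\cdot\big(B^i_t(z_t)-\bar\beta_t(z^i_t)\big)dt+\int\Big[\sum_{l\ne i}w_{li}(t)\,h_t(z^l)\cdot b(z^l_t,z^i_t)-g_t(z^i_t)\Big]dt .
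\]
This is the sum of the time integrals of the three expressions \eqref{eq:three}, with the respective kernels $h_t(x)\cdot b^\circ(x_t)$, $h_t(x)\cdot b(x_t,y_t)$ and $h_t(y)\cdot b(y_t,x_t)$. The derivative in $x$ of each of these, in a direction $\zeta\in\mathcal C$, has the form $\kappa^0_t\cdot\zeta_t+\sum_r\kappa^r_t\cdot\zeta_{t_r}$, with finitely many kernels $\kappa^r$ and fixed times $t_r$. Integrate the first term by parts in time. We obtain a defect $\cD$ such that, for absolutely continuous $\zeta$ with $\zeta_0=0$,
\begin{equation}\label{eq:Rder}
|R_i(z)|\le\cD_i(z),\qquad |\partial_{z^i}R(z)[\zeta]|\le\cD_i(z)\int|\dot\zeta_t|\,dt .
\end{equation}

Resample $V^j$, obtaining $Z'$ and $\bar{\boldsymbol X}'$. We pass from $Z$ to $Z'$ in two steps. First replace $Z^j$ by $Z'^j$, and use the first bound in \eqref{eq:Rder} before and after. Then move the other coordinates along the straight line to $Z'$, and use the second bound together with Lemma \ref{lem:first}. Every configuration met on the way satisfies the hypothesis of Lemma \ref{lem:defect} relative to $\bar{\boldsymbol X}$ or to its copy $\bar{\boldsymbol X}'$. Therefore
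\[
\|R(Z)-R(Z')\|_{2,\xi}\le2s_j+\sum_{i\ne j}G_{ij}s_i\le2(G^\top s)_j .
\]
The right side is negligible, so the vertices contribute $o(N)$. This proves \eqref{eq:vlim}. Since $I-A_\theta$ is an isomorphism of $L^q_c(\mu^\theta)$, the variance $v_N(\phi)$ converges to the value given by \eqref{eq:cov} for every $\phi\in L^{2+}$.

\subsection{Lipschitz coefficients}
Let $\phi$ be a smooth cylinder function. Realize the objects of Section \ref{sec:op}, for the original and for the mollified coefficients, on the $L^2$ space of $(X_0,W)$. By Gronwall's lemma, $\|\bar X^\eps-\bar X\|_*\le C\eps$. By the It\^o isometry, the integral kernels in \eqref{eq:A} converge in $L^2$, so $A^\eps_\theta\to A_\theta$ in operator norm. Hence the limiting variance for the mollified coefficients tends to the one in \eqref{eq:cov} as $\eps\to0$. By Proposition \ref{prop:moll}, $v_N(\phi)$ converges to this value. By density and \eqref{eq:varbounds}, the same holds for all $\phi\in L^{2+}$. Theorem \ref{thm:clt} and the Cram\'er--Wold device now give the convergence of the field.

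\subsection{Necessity}\label{sec:nec}
In Example \ref{ex:tri} take $\phi\doteq\sgn(S_T)Q_T$. Let $\mathcal K(f)\doteq\E(\int f(t)\sin P_t\,dt)^2$. This functional is convex and continuous on $L^2[0,T]$, hence weakly lower semicontinuous. For $f\ge0$ it satisfies $\mathcal K(f)\ge c(\int f\,dt)^2$. The signs $\sgn(S^i_T)$ are independent of each other and of all the $Q^j$. So, by Jensen's inequality,
\[
v_N(\phi)=T+\frac1N\sum_{i,j}\E\,\mathcal K(w_{ij})\ge T+\mathcal K(\theta_N)+c\,\delta_N .
\]
The independent sign also gives $A_\theta\phi=0$, so the variance in \eqref{eq:cov} is $T+\mathcal K(\theta)$. By Theorem \ref{thm:clt}, convergence in law forces $v_N(\phi)\to T+\mathcal K(\theta)$. Hence $\delta_N\to0$. \qed

\section{Proofs of Theorems \ref{thm:L2} and \ref{thm:center}}\label{sec:pfrest}

In this section $K=1$, and the objects of Section \ref{sec:op} are taken with $\theta=0$.

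\subsection{The density of one particle}
Freeze only particle $i$, and let $Y$ and $\Delta$ be as in Section \ref{sec:frozen}. The density $\rho_i$ of the law of $Z^i$ with respect to $\mu$ is given by $\rho_i(X^i)=\E[\cE(\Delta)\mid V^i]$. Put $\cV\doteq\int|\Delta_t|^2dt$.

Let $n_m(t)\doteq N^{\sm i}_m(t)$ for $m\ne i$, and $n_i(t)\doteq N_i(t)$. By \eqref{eq:theta}, $\E n_m(t)\ge\frac12\E N_m(t)\ge1/(2\theta_N(t))$. The Chernoff bound gives
\begin{equation}\label{eq:chern}
\Pb\Big(n_m(t)<\frac1{4\theta_N(t)}\Big)\le e^{-1/(16\theta_N(t))},\qquad\text{and hence}\qquad\|1/n_m(t)\|_2\le C\theta_N(t).
\end{equation}

\begin{lemma}\label{lem:dens}
There are constants $c_1>0$ and $C_1\ge1$ such that $\E[e^{c_1\cV/\tau_N}\mid V^i]\le C_1$ almost surely. Moreover $\|\rho_i\|_{L^q(\mu)}\le C_1$ for $1<q\le2c_1/\tau_N$.
\end{lemma}

\begin{proof}
Let $r^m_t\doteq B^m_t(X^1_t,\dots,X^N_t)-\beta_t(X^m_t)$. By \eqref{eq:gron} on $\Nb\sm\{i\}$, we have $\|Y^l-X^l\|_*\le\sum_{m\ne i}\Gamma^i_{lm}\int|r^m_t|\,dt$. Therefore $|\Delta_t|\le|r^i_t|+C\sum_{m\ne i}\pi^i_m(t)\int|r^m_s|\,ds$. Set $\bar\pi_i\doteq1$ and $\bar\pi_m\doteq\int\pi^i_m\,dt$ for $m\ne i$. Then
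\begin{equation}\label{eq:Vbound}
\cV\le C\sum_m\bar\pi_m\int|r^m_t|^2dt,\qquad 1\le\sum_m\bar\pi_m\le C .
\end{equation}

Given the edges, $V^i$ and $V^m$, the variable $r^m_t$ is an average of $N_m(t)$ terms bounded by $2L$. All but at most two of them are independent and centered. By Hoeffding's inequality, $\E[\exp(c_0N_m(t)|r^m_t|^2)\mid\xi,V^i]\le2$ for some $c_0>0$. So for $c\le c_0/4$,
\[
\E\big[e^{c|r^m_t|^2/\theta_N(t)}\mid\xi,V^i\big]\le\Xi_m(t)\doteq2+e^{4cL^2/\theta_N(t)}\,\one\{n_m(t)<1/(4\theta_N(t))\}.
\]
By \eqref{eq:chern}, $\|\Xi_m(t)\|_2\le3$ if $c$ is small. Also $\Xi_m(t)$ is $\cH_i$-measurable for $m\ne i$. Apply Jensen's inequality to \eqref{eq:Vbound}, with the probability measure on pairs $(m,t)$ proportional to $\bar\pi_m\theta_N(t)\,dt$. For small $c_1$ we get
\[
\E[e^{c_1\cV/\tau_N}\mid V^i]\le\frac1{\tau_N}\int\theta_N(t)\,\E\sum_m\bar\pi_m\Xi_m(t)\,dt\le C_1,
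\]
where the last step uses \eqref{eq:avg}.

Since $\cE(\Delta)=\cE(q\Delta)^{1/q}e^{(q-1)\cV/2}$, the conditional H\"older inequality gives
\[
\rho_i(X^i)^q\le\E[\cE(q\Delta)\mid V^i]\ \E[e^{q\cV/2}\mid V^i]^{q-1}\le C_1^{q}\,\E[\cE(q\Delta)\mid V^i].
\]
Taking expectations proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:L2}}
(a) We have $q_N\doteq2c_1/\tau_N\ge c\log N$, where $c$ depends on the supremum in the hypothesis. Let $O_i\doteq\{\rho_i>\Lambda\}$. If the constant $\Lambda$ is large enough, then for all large $N$ Lemma \ref{lem:dens} gives
\[
\int_{O_i}\rho_i^2\,d\mu\le\Lambda^2(C_1/\Lambda)^{q_N}\le\Lambda^2N^{-2}.
\]
For $f\in L^2(\mu)$, split $f(Z^i)=(f\one_{O_i})(Z^i)+(f\one_{O_i^c})(Z^i)$. The first part has $L^1$ norm at most $\Lambda\|f\|_2/N$. The second part has variance at most $\Lambda\|f\|_2^2$, and Proposition \ref{prop:pair} bounds the covariances of the second parts. Hence
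\[
\limsup_{N\to\infty}\E|\bar\eta^N(f)|\le(\Lambda+C)^{1/2}\|f\|_2 .
\]
Since $\tau_N\to0$, Theorem \ref{thm:cov} applies with $\theta=0$ and gives $\bar\eta^N(\phi)\Rightarrow\eta(\phi)$ for bounded $\phi\in L^2_c$. Such functions are dense, and $\|\eta(f)\|_2\le C\|f\|_2$. So the convergence holds for all $\phi\in L^2_c$, and the Cram\'er--Wold device completes the proof.

(b) Work along a subsequence on which $Np_N=o(\log N)$. We have $Q^i_T=W^{i,2}_T+\zeta$, where $\zeta$ is independent of $W^{i,2}$. Given $N_i$, the variable $\zeta$ is the average of $N_i$ independent copies of $\int\sin P_t\,dt$, which is bounded, symmetric and not constant. With probability at least $1/2$ we have $N_i\le2(1+Np_N)$. By the Paley--Zygmund inequality,
\[
\Pb(\zeta\ge y_N)\ge c,\qquad\text{where } y_N\doteq c\,(1+Np_N)^{-1/2}.
\]
Choose $x_N$ with $\Pb(Q^i_T>x_N)=1/N$, and put $m_N\doteq\mu(Q_T>x_N)$. As $|\zeta|\le T$, we have $x_N\sim\sqrt{2T\log N}$, and so $x_Ny_N\to\infty$. Shifting the Gaussian density gives
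\[
\frac1N\ge c\,\Pb(W^{i,2}_T>x_N-y_N)\ge c\,e^{(x_Ny_N-y_N^2/2)/T}\,m_N .
\]
Hence $Nm_N\to0$. Choose sizes $N(k)\to\infty$ with $N(k)\,m_{N(k)}\le4^{-k}$, and set
\[
\phi\doteq\sgn(S_T)\sum_{k\ge1}k\sqrt{N(k)}\ \one\{Q_T>x_{N(k)}\}.
\]
Then $\|\phi\|_2\le\sum_kk2^{-k}$, so $\phi\in L^2_c$.

Take $N=N(k)$. The number of $i$ with $Q^i_T>x_N$ has mean $1$. By Proposition \ref{prop:pair} its variance is at most $1+CNm_N$. So for large $k$ it is positive with probability at least $1/3$. On this event one term of $\eta^N(\phi)$ has modulus at least $k$. Its sign is independent and symmetric, so $\Pb(|\eta^N(\phi)|\ge k)\ge1/6$. The law of $\eta^N(\phi)$ is symmetric. Therefore $\Pb(|\eta^N(\phi)-c_N|\ge k)\ge1/12$, whatever $c_N$ is. \qed

\subsection{Proof of Theorem \ref{thm:center}}
Write $\cE_t=\cE_t(\Delta)$. Integrating out the variables that are independent of $V^i$, we have
\begin{equation}\label{eq:rho}
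\rho_i(X^i)-1=\int\E[\cE_t\Delta_t\mid V^i]\cdot dW^i_t .
\end{equation}
We compute the integrand up to errors of size $O(\tau_N)$ in $L^2(dt\otimes\Pb)$.

By Lemma \ref{lem:dens}, $\|\cV\|_k\le C\tau_N$ for each $k$. By BDG and H\"older's inequality,
\begin{equation}\label{eq:Eclose}
\big\|\sup_t|\cE_t-1|\big\|_4\le C\big\|\cV^{1/2}\sup_t\cE_t\big\|_4\le C\sqrt{\tau_N}.
\end{equation}
Thus $\E\int|(\cE_t-1)\Delta_t|^2dt\le C\tau_N^2$, and we may replace $\cE_t\Delta_t$ in \eqref{eq:rho} by
\[
\Delta_t=w_{ii}(t)(b^\circ-\beta_t)(X^i_t)+\sum_{l\ne i}w_{il}(t)\,\tilde b_t(X^i_t,Y^l_t).
\]

By \eqref{eq:del} and \eqref{eq:gron}, $\|Y^l-Z^{l\sm i}\|_*\le C\sum_{m\ne i}\Gamma^i_{lm}\bar w_{mi}$. Here $\bar w_{mi}\le\int n_m(t)^{-1}dt$, and this integral is $\cH_i$-measurable. By \eqref{eq:avg} and \eqref{eq:chern}, replacing $Y^l$ by $Z^{l\sm i}$ changes $\E[\Delta_t\mid V^i]$ by at most $C\tau_N$. The system $Z^{\sm i}$, row $i$ of $w$, and $V^i$ are independent. So, up to $O(\tau_N)$, the integrand in \eqref{eq:rho} is the value at $x=X^i_t$ of
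\[
\theta_N(t)(b^\circ-\beta_t)(x)+\frac{1-\theta_N(t)}{N-1}\sum_{l\ne i}\E\,\tilde b_t(x,Z^{l\sm i}_t).
\]

Let $\bar\rho\doteq N^{-1}\sum_l\rho_l$. By Lemmas \ref{lem:first} and \ref{lem:infl}, uniformly in $(t,x)$,
\[
\frac1{N-1}\sum_{l\ne i}\E\,\tilde b_t(x,Z^{l\sm i}_t)=\int_{\mathcal C}\tilde b_t(x,y_t)(\bar\rho(y)-1)\,\mu(dy)+O(1/N).
\]
Note that $1/N\le\tau_N/T$. By \eqref{eq:Eclose} the last integral is $O(\sqrt{\tau_N})$, and $\int\theta_N^2\,dt\le\tau_N$. So the factor $1-\theta_N(t)$ may be replaced by $1$. Regard \eqref{eq:rho} as an identity in $L^2(\mu)$, average it over $i$, and use \eqref{eq:Astar}. This gives
\[
\Big\|(I-A^*)(\bar\rho-1)-\int\theta_N(t)(b^\circ-\beta_t)(X_t)\cdot dW_t\Big\|_{L^2(\mu)}\le C\tau_N .
\]
Take the inner product with $\psi$. Since
\[
\langle\psi,(I-A^*)(\bar\rho-1)\rangle_{L^2(\mu)}=\langle\phi,\bar\rho-1\rangle_{L^2(\mu)}=N^{-1/2}\,\E\eta^N(\phi),
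\]
we obtain \eqref{eq:bias}.

Under \eqref{eq:sharp} we have $\sqrt N\theta_N\to0$ weakly, and in particular $\sqrt N\tau_N\to0$. So Theorem \ref{thm:L2}(a) applies, and $\E\eta^N(\phi)\to0$ by \eqref{eq:bias}. This proves the convergence.

For the converse, let $f\in L^2[0,T]$, and in Example \ref{ex:tri} take $\phi\doteq\int f(t)\sin P_t\,dQ_t$. This function is in $L^q_c$ for every $q<\infty$, and
\[
\E\eta^N(\phi)=\frac{\sqrt N}2\int f(t)\theta_N(t)\,dt .
\]
By Theorem \ref{thm:clt}, the sequence $\bar\eta^N(\phi)$ is tight and its limit points are centered Gaussian. If $\eta^N(\phi)$ converges to a centered Gaussian variable, then $\E\eta^N(\phi)$ must therefore tend to $0$. As $f$ is arbitrary, $\sqrt N\theta_N\to0$ weakly, which is \eqref{eq:sharp}. \qed

\appendix

\section{Proofs of the lemmas of Section \ref{sec:prelim}}\label{app}

We use the following bound from \cite[Lemma 5.1]{BBW}. If $Y$ is binomial with $n$ trials and success probability $p>0$, then
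\begin{equation}\label{eq:bin}
\E(1+Y)^{-m}\le m^m\big((n+1)p\big)^{-m},\qquad m=1,2.
\end{equation}

\subsection{Proof of Lemma \ref{lem:infl}}
We may take $k$ to be an integer. We claim that for every $\eps>0$ there is $C$ such that, for all $n$, $j$ and $t_1,\dots,t_n$,
\begin{equation}\label{eq:chain}
\|a\|_k\le C\eps^n\,n!,\qquad\text{where } a\doteq a_j\big(\hat w(t_1)\cdots\hat w(t_n)\big).
\end{equation}
Put $m=kn$. If $m>c_*N/2$, then $a\le N(K+1)^n\le(2kn/c_*)(K+1)^n$, which is enough. So assume $m\le c_*N/2$.

Expand $a^k$ as a sum over $k$ chains of indices, each read starting from $j$. With $i_0=j$,
\[
a^k=\sum_{i_1,\dots,i_m}\ \prod_{r=1}^m\hat w_{i_ri_{r^-}}(s_r).
\]
Here $r^-<r$ is the position preceding $r$ in its chain, and the times $s_r$ are deterministic. Group the terms according to the partition of $\{0,\dots,m\}$ defined by equality of the indices. Call $r\ge1$ \emph{new} if it is the least element of its block. For positions that are not new, bound the factor by $2$. For a new $r$ we have $i_r\ne i_{r^-}$, and
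\[
\hat w_{i_ri_{r^-}}(s_r)\le\frac{\xi_{i_ri_{r^-}}(s_r)}{1+Y_r}.
\]
Here $Y_r$ counts the neighbors of $i_r$ at time $s_r$ that have the type of $i_{r^-}$ and lie outside $\{i_0,\dots,i_m\}$.

As $r$ ranges over the new positions, these numerators and the $Y_r$ involve disjoint sets of edges. They are therefore independent, whatever the dependence of each edge across time. The variable $Y_r$ is binomial, with at least $c_*N-m-1$ trials and the same success probability as the numerator. By \eqref{eq:bin}, each ratio has mean at most $2/(c_*N)$. A partition with $\ell$ new positions accounts for at most $N^\ell$ terms. Hence
\[
\E a^k\le(4/c_*)^m\,\mathsf B_{m+1},
\]
where $\mathsf B_{m+1}$ is the number of partitions of a set with $m+1$ elements. The series $\sum_m\mathsf B_{m+1}x^m/m!=\exp(x+e^x-1)$ is entire. So $\mathsf B_{m+1}\le C_RR^{-m}m!$ for every $R>0$. Together with $(kn)!\le k^{kn}(n!)^k$, this gives \eqref{eq:chain}.

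The matrix $\Gamma^i$ is dominated by the matrix $G$ built with $3\lambda$ in place of $\lambda$. It is therefore enough to treat, for arbitrary $\lambda$, a product $\Pi$ of $r$ factors $G$ and $r'$ factors $\hat w(t)$. Expanding each $G$ and using Minkowski's inequality and \eqref{eq:chain},
\[
\|a_j(\Pi)\|_k\le C\sum_{n\ge0}\frac{(r\lambda T)^n}{n!}\,\eps^{n+r'}(n+r')! .
\]
The series converges once $\eps r\lambda T<1$. \qed

\subsection{Proof of Lemma \ref{lem:edge}}
Let $p\doteq\Pb(\xi_{il}(t)=1)$, which we may assume positive. Let $Y$ count the neighbors of $i$ at time $t$, other than $i$ and $l$, that have the type of $l$. Then $w^\star_{il}(t)\le p/(1+Y)$. The variable $Y$ is binomial with success probability $p$, and its number of trials $n$ satisfies $n+1\ge c_*N/2$. So \eqref{eq:bin} gives $\|w^\star_{il}(t)\|_2\le C/N$. In particular $\E w_{il}(t)\le C/N$. The first bound in \eqref{eq:avg} follows because row $i$ of $w$ is independent of $\cH_i$. The second follows from the first, the Cauchy--Schwarz inequality and Lemma \ref{lem:infl}. \qed

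\begin{thebibliography}{99}

\bibitem{BDOZ} J. Barr\'e, P. Dobson, M. Ottobre and E. Zatorska, \emph{Fast non mean-field networks: uniform in time averaging}, arXiv:2003.14230.

\bibitem{BW} E. Bayraktar and R. Wu, \emph{Mean field interaction on random graphs with dynamically changing multi-color edges}, arXiv:1912.01785.

\bibitem{BBW} S. Bhamidi, A. Budhiraja and R. Wu, \emph{Weakly interacting particle systems on inhomogeneous random graphs}, Stochastic Process. Appl. \textbf{129} (2019), 2174--2206. arXiv:1612.00801.

\bibitem{BYY} B. B{\l}aszczyszyn, D. Yogeshwaran and J. E. Yukich, \emph{Limit theory for Lipschitz-localized statistics in random geometric models}, arXiv:2605.28430.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Ch} S. Chatterjee, \emph{A new method of normal approximation}, Ann. Probab. \textbf{36} (2008), 1584--1610.

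\bibitem{CXY} T. Cong, A. Xia and J. E. Yukich, \emph{Quantitative CLTs for geometric statistics of dependent marked point processes}, arXiv:2606.27898.

\bibitem{CLP} F. Coppini, E. Lu\c{c}on and C. Poquet, \emph{Central limit theorems for global and local empirical measures of diffusions on Erd\H{o}s--R\'enyi graphs}, Electron. J. Probab. \textbf{28} (2023), no. 147, 1--63.

\bibitem{LRW} D. Lacker, K. Ramanan and R. Wu, \emph{Local weak convergence for sparse networks of interacting processes}, arXiv:1904.02585.

\bibitem{LYZ} D. Lacker, L. C. Yeung and F. Zhou, \emph{Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation}, arXiv:2409.08882.

\bibitem{ORS} R. I. Oliveira, G. H. Reis and L. M. Stolerman, \emph{Interacting diffusions on sparse graphs: hydrodynamics from local weak limits}, arXiv:1812.11924.

\bibitem{ST} T. Shiga and H. Tanaka, \emph{Central limit theorem for a system of Markovian particles with mean field interactions}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 439--459.

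\bibitem{SY} M. Shkolnikov and L. C. Yeung, \emph{Universal central limit theorem for non-exchangeable interacting diffusions}, arXiv:2607.07598.

\bibitem{SW} A. Sturm and M. Wemheuer, \emph{A central limit theorem for functions on weighted sparse inhomogeneous random graphs}, arXiv:2404.12740.

\bibitem{Sz84} A.-S. Sznitman, \emph{Nonlinear reflecting diffusion process, and the propagation of chaos and fluctuations associated}, J. Funct. Anal. \textbf{56} (1984), 311--336.

\bibitem{Sz91} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
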